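# Rectification and base change for Lie–Rinehart pairs over arbitrary dg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dg Lie–Rinehart pairs and strong homotopy Lie–Rinehart pairs with general morphisms have the same Dwyer–Kan localization. The base algebras are arbitrary, and the modules need only be flat. This settles two questions left open by Pištalo. The resulting ∞-category is a locally Cartesian fibration over all affine derived schemes, and a locally Cartesian arrow is Cartesian exactly when the relative cotangent complex is perfect. We also show that the category of BV resolutions of any pair is contractible.

## 1. Introduction

Let $k$ be a field of characteristic zero. A *cdga* is a non-positively graded commutative dg $k$-algebra. Modules are unbounded. Write $L\mathsf C$ for the ∞-categorical (Dwyer–Kan) localization of a category $\mathsf C$ with weak equivalences.

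A morphism $(A,M)\to(B,N)$ of dg Lie–Rinehart (LR) pairs consists of maps $B\to A$ and $M\to A\otimes_BN$ compatible with anchors and brackets. It is a weak equivalence if both maps are quasi-isomorphisms. Strong homotopy (SH) pairs have two larger classes of morphisms, called *linear* and *general*, which we recall in §2.

Call a dg module *flat* if it is flat as a graded module and tensoring with it preserves quasi-isomorphisms. Cell modules and cofibrant modules are flat. Let
$$\mathsf{LR}\subset\mathsf{Lin}\subset\mathsf{SH}$$
be the categories of dg LR pairs, SH pairs with linear morphisms, and SH pairs with general morphisms. In all three, bases are arbitrary cdgas and modules are flat.

### Previous results

Over a fixed base, the homotopy theory is due to Nuiten [Nu]; see also [CCN], and [CJ, J] for dg manifolds. Brantner, Magidson and Nuiten [BMN] treat a pro-coherent variant over coherent bases, functorially in almost finitely presented maps.

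For the categories above, the best results I know are Pištalo's [P2], which build on [P1].

* The three localizations agree when $A$ is semi-free and $M$ is a cell module [P2, Theorems 15 and 17].
* The comparison of dg pairs with *linear* morphisms also holds for arbitrary $A$ and for cofibrant modules. Two questions are left open [P2, Introduction and Remark 16]: whether this extends to general morphisms, and whether the nine ∞-categories obtained from different cofibrancy conditions agree. For general morphisms, semi-freeness is removed only on homotopy categories [P2, Corollary 29].
* Over semi-free cdgas with finitely many generators, $(A,M)\mapsto A$ is a Cartesian fibration [P2, Theorem 33].
* The category of BV resolutions of a dg LR pair is simply connected [P2, Proposition 27].

### New results

Let $\mathcal A$ be any class of cdgas containing the semi-free ones. Let $\mathcal M$ be any class of flat modules containing the cell modules. Write $\mathsf C(\mathcal A,\mathcal M)$ for the corresponding full subcategory of $\mathsf C$.

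**Theorem A.** *All the inclusions*
$$\mathsf{LR}(\mathcal A,\mathcal M)\subset\mathsf{Lin}(\mathcal A,\mathcal M)\subset\mathsf{SH}(\mathcal A,\mathcal M)\subset\mathsf{SH}$$
*induce equivalences of localizations. So does the inclusion of the dg LR pairs with base in $\mathcal A$ that are cell complexes in Nuiten's semi-model structure.*

This answers both questions, and extends the comparison from cofibrant to flat modules. Flatness cannot simply be dropped (Example 5.1).

Write $\mathcal{LR}$ for the common localization. Let $\pi:\mathcal{LR}\to\mathrm{dAff}=L(\mathrm{cdga})^{\mathrm{op}}$ send $(A,M)$ to $\operatorname{Spec}A$.

**Theorem B.**

1. *The functor $\pi$ is a locally Cartesian fibration. Its fibre over a semi-free $A$ is Nuiten's ∞-category $\mathrm{LieAlgd}_A$.*
2. *A locally Cartesian arrow over $\operatorname{Spec}C\to\operatorname{Spec}B$ is Cartesian if and only if the cotangent complex $\mathbb L_{C/B}$ is perfect.*
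3. *$\mathcal{LR}$ has finite limits but does not have all countable products. In particular, it is not presentable.*

Thus $\pi$ restricts to a Cartesian fibration over the subcategory of all affine derived schemes and all maps with perfect cotangent complex. This includes the finitely generated case. Over the whole of $\mathrm{dAff}$ it is not Cartesian. In the underived setting, Källström [K] observed that pullbacks of Lie algebroids need not compose.

**Theorem C.** *The category of BV resolutions of any dg LR pair has contractible nerve.*

Proposition 6.2 also gives a formula for the mapping spaces of $\mathcal{LR}$.

**Relation to the proof in [P2].** We use the bar–cobar construction of [P2], but not its Theorem 17. The proof of that theorem sends one formal variable for each generator $x_i$ of the base to the positive-weight part of $f^*(x_i)$. This defines a map of pro-algebras only if those elements tend to zero. That is automatic for finitely many generators, but it fails for $k[x_1,x_2,\dots]\to k[[t]]$, $x_i\mapsto t$. Our proof covers this case too.

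Our method is to resolve whole finite diagrams, by obstruction theory in the weight. The treatment of non-functorial resolutions is in the spirit of Hinich [H] and Cisinski [Ci, Chapter 7]. The weight inductions are of the kind used in [P2, §5].

## 2. Preliminaries

### 2.1 Modules

A *cell module* is a graded-free module with a well-ordered basis such that the differential of each basis element involves only earlier ones. Write $S^n=\mathrm{Sym}^n$. We use the following standard facts.

* Flat modules are stable under base change, extensions, and kernels of surjections between flat modules.
* An acyclic flat module stays acyclic after tensoring with any module.
* Cofibrant modules are stable under $\otimes$ and $S^n$. If $P$ is cofibrant, $\operatorname{Hom}(P,-)$ is exact and preserves quasi-isomorphisms.

### 2.2 SH pairs

We use the Chevalley–Eilenberg description from [P1] and [P2, §3 and Appendix]. The letters $U,V,W$ denote shifted modules, as in $V=M[1]$.

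A *graded pair* $X=(A,V)$ is a graded-commutative algebra with a flat graded module. Write $V$ as a filtered colimit of finite free modules $V_i$, and form the pro-algebra
$$\mathcal O_X=\big(\mathrm{Sym}_AV_i^*/\mathrm{Sym}_A^{>n}V_i^*\big)_{i,n}.$$
Let $F^n\mathcal O_X$ be its part of weight at least $n$.

A *graded morphism* $f:X\to Y=(B,W)$ is a map $f^*:\mathcal O_Y\to\mathcal O_X$ preserving $F^1$, and hence every $F^n$. Its associated graded is determined by a *base map* $f_0:B\to A$ and a *linear part* $f_1:V\to A\otimes_BW$. The morphism is *linear* if $f^*(B)\subset A$, and *strict* if $f^*$ preserves weights.

An *SH pair* is a graded pair with a square-zero, degree-one derivation $Q$ of $\mathcal O_X$ preserving $F^1$. The weight-zero part $Q_0$ gives differentials on $A$ and $V$. General morphisms are graded morphisms commuting with $Q$. Dg LR pairs are the SH pairs with $Q=Q_0+Q_1$, and their morphisms are the strict ones.

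A morphism is a *weak equivalence* if $f_0$ and $f_1$ are quasi-isomorphisms. These satisfy two-out-of-three in $\mathsf{SH}$. Indeed, $E\to A\otimes_BE$ is a quasi-isomorphism whenever $B\to A$ is one and $E$ is flat.

A *cell pair* is an SH pair whose module is a cell module. Let $\mathsf F\subset\mathsf{SH}$ be the full subcategory of cell pairs with semi-free base.

Three descriptions follow directly from the definition of $\mathcal O$.

**(D1)** If $V$ is free, then $\mathcal O_X$ is the algebra $A[[\xi]]$ of all formal series in the dual coordinates, with the product topology. Morphisms and derivations are the continuous ones. The images of the coordinates must therefore form a *null family*: each monomial occurs in only finitely many members.

**(D2)** Let $I$ be a nilpotent ideal in a graded-commutative algebra $R$. Maps $\mathcal O_Y\to R$ sending $F^1$ into $I$ correspond to pairs consisting of an algebra map $B\to R$ and an element of $(I\otimes_BW)^0$.

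**(D3)** A derivation $\mathcal O_Y\to\mathcal O_X$ along $f^*$ lies in $F^n$ if it raises the filtration by $n$. Its leading term is a weight-$n$ derivation along $\operatorname{gr}f^*$. If the derivation vanishes on $B$, its leading term is an element of $\operatorname{Hom}_A(S^{n+1}V,A\otimes_BW)$.

### 2.3 Quoted results

**(N)** [Nu, §3] Dg LR algebras over a fixed $A$ form a tractable semi-model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations. Its localization is $\mathrm{LieAlgd}_A$.

We call its cell complexes *cellular*. The small object argument gives a functorial surjective quasi-isomorphism $\mathsf cM\to M$ with $\mathsf cM$ cellular. It also maps any cellular algebra quasi-isomorphically to a cellular algebra with surjective anchor. A cellular algebra $A\otimes\mathrm{Lie}(x_i)$ is a cell module: order Lie monomials by the multiset order on their letters.

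For $f:B\to A$ and a dg LR algebra $N$ over $B$, the usual pullback is
$$f^!N=\operatorname{Der}(A)\times_{\operatorname{Der}(B,A)}(A\otimes_BN).$$
Morphisms of dg LR pairs $(A,M)\to(B,N)$ over $f$ correspond to maps $M\to f^!N$ over $A$ [P2, Proposition 4].

**(R)** [P2, Lemma 14, Theorem 15(1), Remark 16] Let $X$ be a cell pair with arbitrary base $A$. There is a cellular dg LR algebra $\mathsf rX$ and a linear weak equivalence $X\to\mathsf rX$ over $\mathrm{id}_A$ with the following property. Every linear morphism from $X$ to a dg LR pair, flat or not, extends uniquely to a strict morphism from $\mathsf rX$.

**(L)** [MG] Let $w\operatorname{Fun}([n],\mathsf C)$ be the category of functors $[n]\to\mathsf C$ and natural weak equivalences. A functor preserving weak equivalences induces an equivalence of localizations if it induces weak homotopy equivalences on these categories for all $n$.

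**(F)** [Br], [Ci, §7.5] Let $\mathsf C$ be a category of fibrant objects. Then $L\mathsf C$ has finite limits, and $\mathsf C\to L\mathsf C$ preserves the terminal object and pullbacks of fibrations. Each object of $(L\mathsf C)_{/Y}$ is represented by a fibration with target $Y$. An exact functor from $\mathsf C$ to Kan complexes induces a functor on $L\mathsf C$ that preserves finite limits.

### 2.4 Three lemmas

**Lemma 2.1.** *Let $\mathsf C$ have weak equivalences satisfying two-out-of-three. Let $\mathsf C'$ be a subcategory, not necessarily full, with the induced weak equivalences. Assume the following for every finite poset $P$, upward closed subset $P_0$, and diagram $X:P\to\mathsf C$ whose restriction to $P_0$ lies in $\mathsf C'$:*

> *There is a diagram $X':P\to\mathsf C'$ and a natural weak equivalence between $X$ and $X'$, in either direction, whose components over $P_0$ lie in $\mathsf C'$.*

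*Then $L\mathsf C'\to L\mathsf C$ is an equivalence.*

*Proof.* For $m,n\ge0$, consider a map
$$(D^m,S^{m-1})\to\big(|w\operatorname{Fun}([n],\mathsf C)|,\ |w\operatorname{Fun}([n],\mathsf C')|\big).$$
By simplicial approximation, it is homotopic as a map of pairs to one induced by a functor on a pair of posets $(P,P_0)$. Here $P$ consists of the simplices of an iterated barycentric subdivision of $\Delta^m$, ordered by reverse inclusion, and $P_0$ consists of the boundary simplices.

Apply the hypothesis to $(P\times[n],P_0\times[n])$. By two-out-of-three, the new diagram still sends arrows in the $P$-direction to weak equivalences. The natural transformation is therefore a homotopy of pairs to a map into the subspace. Hence the inclusion of the subspace is a weak homotopy equivalence, and (L) applies. ∎

The next lemma is a variant of the criteria for initial objects in [NRS].

**Lemma 2.2.** *In an ∞-category with finite limits, an object $x$ is initial if every morphism to $x$ has a section.*

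*Proof.* A map $\partial\Delta^m\to\operatorname{Map}(x,y)$ is a morphism $x\to y^{\partial\Delta^m}$. A section of $x\times_{y^{\partial\Delta^m}}y\to x$ extends it over $\Delta^m$. ∎

**Lemma 2.3.** *Let $Z$ be a graded pair with free module, and $Q$ a degree-one filtered derivation of $\mathcal O_Z$. Let $\mathfrak N\subset F^1\operatorname{Der}(\mathcal O_Z)$ be a Lie subalgebra that is closed in the filtration topology, stable under $[Q,-]$, and contains $Q^2$. Suppose each complex $(\operatorname{gr}^n\mathfrak N,[Q_0,-])$ is acyclic. Then $(Q+\theta)^2=0$ for some $\theta\in\mathfrak N$ of degree one.*

*Proof.* Suppose $Q^2\in F^n\mathfrak N$, with $n\geq 1$. Its leading term is a cycle, since $[Q,Q^2]=0$. Choose $\theta_n\in F^n\mathfrak N$ with $Q^2+[Q,\theta_n]\in F^{n+1}$. As $\theta_n^2\in F^{2n}$, we have $(Q+\theta_n)^2\in F^{n+1}\mathfrak N$. Iterate and sum the corrections. ∎

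We also use *successive approximation*. Let $\Phi$ be a filtered map from a complete filtered space to a separated one. If $\operatorname{gr}\Phi$ is surjective, then $\Phi$ is surjective on each $F^n$, and $\operatorname{gr}\ker\Phi=\ker\operatorname{gr}\Phi$.

## 3. Resolving bases and morphisms

A *standard fibration* is a strict morphism of cell pairs $p:Z=(C,U)\to Y=(B,W)$ such that:

* $C=B[x_j]$ is free as a graded $B$-algebra;
* $p_1:U\to C\otimes_BW$ is surjective, and its kernel $K$ is a cell module.

Choose a graded splitting of $p_1$, and coordinates $\eta$ on $W$ and $\kappa$ on $K$. Then
$$\mathcal O_Z=B[x][[\eta,\kappa]].$$
To extend a morphism or derivation from $\mathcal O_Y$ to $\mathcal O_Z$, one chooses arbitrary values on the $x_j$ and a null family of values on the $\kappa$. For a morphism, the latter must lie in $F^1$. We call this property *freeness*.

**Lemma 3.1.** *The pullback of a standard fibration $p$ along any morphism of cell pairs $g:X=(A,V)\to Y$ exists among cell pairs and is a standard fibration. It is a weak equivalence if $p$ is.*

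*If $g$ is strict, both projections are strict. In that case a map into the pullback is linear, or strict, whenever its two components are.*

*Proof.* Take the algebra $A[x][[\xi,\kappa]]$. Extend $g^*$ to a map $\tilde g^*$ from $\mathcal O_Z$ by fixing $x$ and $\kappa$. Extend $Q_X$ by
$$Qx=\tilde g^*Q_Zx,\qquad Q\kappa=\tilde g^*Q_Z\kappa.$$
Freeness gives $Q\tilde g^*=\tilde g^*Q_Z$, then $Q^2=0$, then the universal property and the last two assertions.

The new base is $C'=A\otimes_BC$. The new module is an extension of $C'\otimes_AV$ by $C'\otimes_CK$, so it is a cell module. If $p$ is a weak equivalence, then $B\to C$ is a trivial cofibration and $K$ is acyclic. Both properties survive base change. ∎

**Proposition 3.2.** *Let $f:X=(A,V)\to Y=(B,W)$ be a morphism of cell pairs. Choose a factorization $B\to C=B[x]\xrightarrow{q}A$ of $f_0$, with $q$ a surjective quasi-isomorphism. Then $f$ factors as*
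$$X\xrightarrow{\ i\ }Z=(C,U)\xrightarrow{\ p\ }Y,$$
*where $i$ is a weak equivalence over $q$ and $p$ is a standard fibration. If $f$ is linear, so is $i$.*

*Proof.* **Modules.** For a cell $C$-module $E$, the map $E\to A\otimes_CE$ is a surjective quasi-isomorphism, so it is surjective on cycles. We can therefore lift $V$, one cell at a time, to a cell $C$-module $\tilde V$ with $A\otimes_C\tilde V=V$. Lift $f_1$ to a chain map $\tilde V\to W_C:=C\otimes_BW$.

Put $U=\tilde V\oplus\operatorname{Cone}(\mathrm{id}_{W_C})[-1]$, with its evident surjection $p_1$ onto $W_C$. The kernel $K$ is an extension of $\tilde V$ by $W_C[-1]$, hence a cell module. Let $i_1:V\to A\otimes_CU$ be the inclusion. Let $Q_0$ be the derivation of $\mathcal O_Z$ given by the differentials of $C$ and $U$.

**Graded morphisms.** Let $p$ be the strict graded morphism given by $p_1$. Define $i^*$ to be $f^*$ on $\mathcal O_Y$, and set
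$$i^*x_j=q(x_j),\qquad i^*\kappa=\kappa\circ i_1.$$
Then $pi=f$, and $i$ has base map $q$ and linear part $i_1$. It is linear if $f$ is.

**The differential.** Let $\mathfrak D$ be the space of derivations of $\mathcal O_Z$ that lie in $F^1$ and vanish on $\mathcal O_Y$. Let $\mathfrak E$ be the corresponding space of derivations $\mathcal O_Z\to\mathcal O_X$ along $i^*$. Define $\Phi:\mathfrak D\to\mathfrak E$ by $\Phi(\theta)=i^*\theta$.

By freeness, restriction to $C$ gives a map of short exact sequences of complexes:
$$\begin{array}{ccccc}
\operatorname{Hom}_C(S^{n+1}U,K)&\hookrightarrow&\operatorname{gr}^n\mathfrak D&\twoheadrightarrow&\operatorname{Hom}_C(S^nU\otimes_C\Omega^1_{C/B},C)\\
\downarrow&&\downarrow&&\downarrow\\
\operatorname{Hom}_C(S^{n+1}\tilde V,A\otimes_CK)&\hookrightarrow&\operatorname{gr}^n\mathfrak E&\twoheadrightarrow&\operatorname{Hom}_C(S^n\tilde V\otimes_C\Omega^1_{C/B},A).
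\end{array}$$
Each outer vertical map is a composite of two surjective quasi-isomorphisms. The first is restriction along the split homotopy equivalence $S^m\tilde V\to S^mU$. The second is $\operatorname{Hom}$ from a cofibrant module, applied to $K\to A\otimes_CK$ or to $C\to A$.

Thus $\operatorname{gr}\Phi$ is a surjective quasi-isomorphism. By successive approximation, $\Phi$ is surjective and $\mathfrak N=\ker\Phi$ has acyclic associated graded.

Extend $Q_Y$ to a derivation $Q$ of $\mathcal O_Z$ by using $Q_0$ on $x$ and $\kappa$. Since $q$ and $i_1$ are chain maps, $i^*Q-Q_Xi^*$ lies in $\mathfrak E$. Subtracting a preimage under $\Phi$, we arrange that
$$Qp^*=p^*Q_Y,\qquad i^*Q=Q_Xi^*.$$
These equations imply $Q^2\in\mathfrak N$ and $[Q,\mathfrak N]\subset\mathfrak N$. Lemma 2.3 makes $Q$ square-zero while preserving both equations and $Q_0$. ∎

Standard fibrations are closed under composition. Lemma 3.1 and Proposition 3.2 therefore show that $\mathsf F$ is a category of fibrant objects, as first proved in [P1]. We take as fibrations the maps isomorphic over their target to standard ones. The terminal object is $(k,0)$.

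**Proposition 3.3.** *Let $X$ be a diagram of cell pairs indexed by a finite poset $P$. There is a natural weak equivalence $X\to X'$ such that:*

1. *$X'$ takes values in $\mathsf F$ and has strict transition maps;*
2. *$\lim_PX'$ exists among cell pairs and belongs to $\mathsf F$;*
3. *if $X$ is linear on an upward closed subset $P_0$, then $X_t\to X'_t$ is linear for $t\in P_0$.*

*Proof.* We use descending induction, requiring each map $X'_t\to\lim_{u>t}X'_u$ to be a standard fibration.

Suppose this has been arranged on an upward closed set $S$. If $s$ is minimal in $S$, then
$$\lim_SX'=\Big(\lim_{S\setminus\{s\}}X'\Big)\times_{\lim_{u>s}X'_u}X'_s.$$
By induction on $|S|$ and Lemma 3.1, this limit exists, lies in $\mathsf F$, and has strict projections. Moreover, a map into it is linear, or strict, whenever all its components are.

To treat the next element $t$, apply Proposition 3.2 to $X_t\to\lim_{u>t}X'_u$. If $t\in P_0$, this map is linear, so $X_t\to X'_t$ is linear. ∎

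## 4. Resolving flat modules

**Proposition 4.1.** *Let $X:P\to\mathsf{SH}$ be a diagram indexed by a finite poset, with $X_t=(A_t,V_t)$. There is a diagram of cell pairs $X'_t=(A_t,V'_t)$ and a natural transformation $p:X'\to X$ such that each $p_t$ is strict, is the identity on the base, and is a surjective quasi-isomorphism on modules.*

*If $X$ lies in $\mathsf{Lin}$, so does $X'$. If $X$ lies in $\mathsf{LR}$, then $X'$ can be chosen in $\mathsf{LR}$ with cellular values.*

*Proof.* Again we use descending induction. Tensor products are taken over the relevant base. For an $A_u$-algebra $R$, put
$$\Lambda_u(R)=(R\otimes V_u)\times_{\lim_{v>u}R\otimes V_v}\ \lim_{v>u}R\otimes V'_v.$$
We carry along the following condition.

> $(*_u)$ There is an acyclic flat $A_u$-module $J_u$ such that, for every $R$, the map $R\otimes V'_u\to\Lambda_u(R)$ is surjective with kernel $R\otimes J_u$.

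Put $K_u=\ker(V'_u\to V_u)$. Taking kernels of the projections to $R\otimes V_u$, condition $(*_u)$ gives an exact sequence
$$0\to R\otimes J_u\to R\otimes K_u\to\lim_{v>u}R\otimes K_v\to0.\tag{1}$$
Suppose all $u>t$ have been treated, and write $A=A_t$.

**Step 1: the module.** For an upward closed set $S\subset P_{>t}$, define $\Lambda^S(R)$ like $\Lambda_t(R)$, with the limits taken over $S$. Thus $\Lambda^\emptyset(R)=R\otimes V_t$. If $u$ is minimal in $S$, then
$$\Lambda^S(R)=\Lambda^{S\setminus\{u\}}(R)\times_{\Lambda_u(R)}(R\otimes V'_u).$$
This is an extension of $\Lambda^{S\setminus\{u\}}(R)$ by $R\otimes J_u$. Induction on $|S|$ shows that:

* $\Lambda^S(A)$ is flat;
* $R\otimes_A\Lambda^S(A)\to\Lambda^S(R)$ is an isomorphism;
* $\Lambda^S(A)\to V_t$ is a surjective quasi-isomorphism.

Choose a surjective quasi-isomorphism $V'_t\to\Lambda_t(A)$ from a cell module. Its kernel $J_t$ is acyclic and flat, and $(*_t)$ holds.

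Suppose $X$ lies in $\mathsf{LR}$, with base maps $f_u:A_u\to A$. Then $\Lambda_t(A)[-1]$ is the underlying module of
$$M_t\times_{\lim_{u>t}f_u^!M_u}\lim_{u>t}f_u^!M'_u,$$
where the limits are taken in dg LR algebras over $A$. Applying $\mathsf c$ to this algebra completes the inductive step in that case. In the other cases we continue.

**Step 2: the graded morphisms.** Let $p_t:X'_t\to X_t$ be the evident strict graded morphism. Let $g_u$ be its composite with $X_t\to X_u$. We construct compatible graded morphisms $g'_u:X'_t\to X'_u$ with $p_ug'_u=g_u$ and with the linear parts given by Step 1.

Write $\mathcal O_{X'_t}=A[[\xi]]$. For a monomial $\mu$, let $R_\mu$ be the quotient algebra spanned by the divisors of $\mu$. Let $I_\mu$ be its augmentation ideal. A map into $A[[\xi]]$ is a compatible family of maps into the $R_\mu$. For $\mu$ of weight at most one, these maps are prescribed by $g_u$ and Step 1, and they are compatible in $u$.

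Let $\mu$ have larger weight, and suppose its proper divisors have been treated. We then have compatible maps into $R_\mu/A\mu$. Put $\bar I_\mu=I_\mu/A\mu$. Flatness gives an exact sequence
$$0\to A\mu\otimes K_u\to I_\mu\otimes V'_u\to(\bar I_\mu\otimes V'_u)\times_{\bar I_\mu\otimes V_u}(I_\mu\otimes V_u)\to0.$$
By (D2), the extensions to $R_\mu$ that lift $g_u$ form a nonempty torsor under $(A\mu\otimes K_u)^0$.

Two such extensions differ by a derivation with values in $A\mu$. It vanishes on $p_u^*\mathcal O_{X_u}$ and, since $I_\mu\mu=0$, on $F^2$. Hence the transition maps $X'_u\to X'_v$ act on these differences through their linear parts.

Now choose extensions by descending induction on $u$. Given compatible choices for all $v>u$, make any choice at $u$. Its discrepancy lies in $\lim_{v>u}(A\mu\otimes K_v)^0$, and can be removed by (1). This constructs the $g'_u$.

**Step 3: the differential.** Let $Q_0$ be given by the differentials of $A$ and $V'_t$. Define a derivation $Q$ of $A[[\xi]]$ by $Q|_A=p_t^*Q_{X_t}|_A$ and $Q\xi=Q_0\xi$.

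The defect $Qp_t^*-p_t^*Q_{X_t}$ vanishes on $A$ and lies in $F^1$. It is therefore an element of $\prod_{n\ge2}\operatorname{Hom}_A(S^nV'_t,V_t)$. Lift it through $V'_t\to V_t$ and subtract the lift from $Q$. Now $Qp_t^*=p_t^*Q_{X_t}$.

Let $\mathfrak D$ consist of the derivations of $A[[\xi]]$ in $F^1$ that vanish on $p_t^*\mathcal O_{X_t}$. Let $\mathfrak E$ consist of the compatible families $(\delta_u)_{u>t}$, where $\delta_u$ is a derivation along $g_u'^*$ that lies in $F^1$ and vanishes on $p_u^*\mathcal O_{X_u}$. Put $\Phi(\theta)=(\theta g_u'^*)_u$. By (D3), leading terms give maps
$$\operatorname{Hom}_A(S^{n+1}V'_t,K_t)=\operatorname{gr}^n\mathfrak D\longrightarrow\operatorname{gr}^n\mathfrak E\hookrightarrow\operatorname{Hom}_A\Big(S^{n+1}V'_t,\lim_{u>t}A\otimes K_u\Big).$$
By (1), the composite is surjective, with acyclic kernel $\operatorname{Hom}_A(S^{n+1}V'_t,J_t)$. Hence $\Phi$ is surjective and $\operatorname{gr}\ker\Phi$ is acyclic.

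The family $(Qg_u'^*-g_u'^*Q_{X'_u})_u$ lies in $\mathfrak E$. After subtracting a preimage from $Q$, the maps $p_t$ and $g'_u$ all commute with $Q$. Lemma 2.3, with $\mathfrak N=\ker\Phi$, makes $Q$ square-zero and preserves these relations. This completes the induction.

Finally, $g_u'^*$ and $g_u^*$ agree on $A_u$. So $g'_u$ is linear whenever $X_t\to X_u$ is. ∎

## 5. Proofs of Theorems A and C

**Proof of Theorem A.** Let $\mathsf C$ be any of $\mathsf{LR}$, $\mathsf{Lin}$, $\mathsf{SH}$. Proposition 4.1 and Lemma 2.1 show that the full inclusion
$$\mathsf C(\mathcal A,\mathrm{cell})\subset\mathsf C(\mathcal A,\mathcal M)$$
induces an equivalence. They show the same for the cellular pairs inside $\mathsf{LR}(\mathcal A,\mathcal M)$.

Proposition 3.3 and Lemma 2.1 show that the inclusions of $\mathsf{Lin}(\text{semi-free},\mathrm{cell})$ into $\mathsf{Lin}(\mathcal A,\mathrm{cell})$ and into $\mathsf{SH}(\mathcal A,\mathrm{cell})$ induce equivalences.

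By (R), the inclusion $\mathsf{LR}(\mathcal A,\mathrm{cell})\subset\mathsf{Lin}(\mathcal A,\mathrm{cell})$ has a left adjoint whose unit is a weak equivalence. By two-out-of-three, the adjoint preserves weak equivalences and the counit is a weak equivalence. So this inclusion also induces an equivalence.

These statements hold for all $\mathcal A$ and $\mathcal M$, including the largest ones. The theorem follows by two-out-of-three for equivalences. ∎

**Example 5.1.** Let $B=k[x,y]$ with $|x|=0$ and $dy=x$, so that $B\to k$ is a quasi-isomorphism. Put $N=B[x^{-1}]/B$. Then $k\otimes_BN=0$. Since $B[x^{-1}]$ is acyclic, the cycle $y/x$ defines a quasi-isomorphism $B[1]\to N$. With zero brackets and anchors, every arrow in
$$(k,0)\to(B,N)\leftarrow(B,B[1])\leftarrow(k,k[1])$$
is a pair of quasi-isomorphisms. The two ends are inequivalent in $\mathcal{LR}$, by Theorem B(1). So Theorem A fails for dg LR pairs with unrestricted modules.

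Following [P2, Definition 26], a *BV resolution* of a dg LR pair $(A,M)$, with $M$ arbitrary, is a diagram
$$(A,M)\leftarrow Y\to Z.$$
Here $Y$ is a cell pair with base $A$, and the left arrow is a linear quasi-isomorphism over $\mathrm{id}_A$. The right arrow is a weak equivalence with $Z\in\mathsf F$. A morphism consists of a linear map $Y\to Y'$ over $(A,M)$ and a compatible general map $Z\to Z'$.

**Proof of Theorem C.** Forgetting $Z$ is a Grothendieck fibration over the category $\mathsf R$ of left arrows. Its fibre $\mathsf R(Y)$ is the category of weak equivalences $Y\to Z$ with $Z\in\mathsf F$. By Quillen's Theorem A, it suffices to show that $\mathsf R$ and each $\mathsf R(Y)$ are contractible.

The natural zigzag $Y\to\mathsf rY\leftarrow\mathsf c\mathsf rY\to\mathsf cM$ over $M$ connects the identity of $\mathsf R$ to a constant functor.

Now take a diagram $Z:P\to\mathsf R(Y)$ on a finite poset, possibly empty. Choose $Z\to Z'$ as in Proposition 3.3. Factor $Y\to\lim Z'$ as $Y\to Z_0\to\lim Z'$ by Proposition 3.2. Then $Z_0\in\mathsf R(Y)$, and
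$$Z\to Z'\leftarrow\mathrm{const}(Z_0)$$
is a null-homotopy in $\mathsf R(Y)$. By simplicial approximation, $\mathsf R(Y)$ is contractible. ∎

## 6. Mapping spaces

By Theorem A we may identify $\mathcal{LR}$ with $L\mathsf F$.

Let $\Omega_m$ be the polynomial differential forms on $\Delta^m$. For $X=(A,V)\in\mathsf F$, let $X\otimes\Omega_m$ be the pair with algebra $(A\otimes\Omega_m)[[\xi]]$ and differential $Q+d_\Omega$. Its base has elements of positive degree; we use it only as a source of morphisms. For $Y=(B,W)\in\mathsf F$, define simplicial sets
$$H(X,Y)_m=\operatorname{Hom}(X\otimes\Omega_m,Y),\qquad h(B,A)_m=\operatorname{Hom}(B,A\otimes\Omega_m).$$
The second is the standard model for the mapping space of cdgas. Let $H_c(X,Y)$ be the fibre of $H(X,Y)\to h(B,A)$ over $c:B\to A$.

For $Z=(C,U)\in\mathsf F$ and a dg $C$-module $E$, let $T_Z(E)$ be the complex of continuous derivations $\mathcal O_Z\to E$, where $\mathcal O_Z$ acts through $C$. It is the cone of the anchor $E\otimes_CU[-1]\to\operatorname{Der}(C,E)$. In particular, there is a natural exact sequence
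$$0\to\operatorname{Der}(C,E)\to T_Z(E)\to E\otimes_CU\to0.\tag{2}$$

For $p:Z\to Y$ in $\mathsf F$, let $T_p(E)$ be the homotopy fibre of $T_Z(E)\to T_Y(E)$. By (2), it preserves quasi-isomorphisms in $E$, and it is acyclic if $p$ is a weak equivalence. For a standard fibration, $T_Z(E)\to T_Y(E)$ is surjective, and we use its kernel as the model:
$$T_p(E)=\operatorname{Cone}\big(E\otimes_CK[-1]\to\operatorname{Hom}_C(\Omega^1_{C/B},E)\big).\tag{3}$$

**Lemma 6.1.** *Let $p:Z=(C,U)\to Y=(B,W)$ be a standard fibration in $\mathsf F$, and let $A$ be semi-free.*

*(a) For $X=(A,V)\in\mathsf F$, the map*
$$H(X,Z)\to H(X,Y)\times_{h(B,A)}h(C,A)$$
*is a Kan fibration. It is trivial if $p$ is a weak equivalence.*

*(b) Fix $c:C\to A$. The map $H_c(X,Z)\to H_{cp_0}(X,Y)$ is a weak equivalence for all $X\in\mathsf F$ with base $A$ if and only if $T_p(A)$ is acyclic.*

*Proof.* Consider a lifting problem for a horn or boundary $\Sigma\subset\Delta^m$. It consists of compatible dg maps
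$$\mathcal O_Y\to(A\otimes\Omega_m)[[\xi]],\qquad\mathcal O_Z\to(A\otimes\Omega(\Sigma))[[\xi]],\qquad C\to A\otimes\Omega_m.$$
Let $J$ be the kernel of the surjection $\Omega_m\to\Omega(\Sigma)$. We claim that the problem is solvable if $T_p(A\otimes J)$ is acyclic.

By freeness there is a graded solution $l$: lift the values on $x$ and $\kappa$ coefficient by coefficient, using the prescribed constant terms and otherwise lifting zero to zero. The defect $\delta=Ql-lQ$ is a derivation vanishing on $\mathcal O_Y$. Its values have positive weight and coefficients in $A\otimes J$.

Suppose its values lie in $F^n$. Since $Q\delta+\delta Q=0$, its reduction modulo $F^{n+1}$ is a cycle in
$$\operatorname{Hom}_A\big(S^nV,\ T_p(A\otimes J)\big).$$
This complex is acyclic, so the cycle is the boundary of some $\theta$. Subtract $\theta(x)$ and $\theta(\kappa)$ from $l(x)$ and $l(\kappa)$. The new defect has values in $F^{n+1}$. The corrections converge, which proves the claim.

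For a horn, $J$ is acyclic. If $p$ is a weak equivalence, every $T_p(E)$ is acyclic. This proves (a).

In (b), $C$ acts on $A\otimes J$ through $c$. For $\Sigma=\partial\Delta^m$ we have $J\simeq k[-m]$, so $T_p(A\otimes J)\simeq T_p(A)[-m]$. This proves the "if" direction.

For the converse, let $V$ be free on one generator of odd degree $r$. Take $\mathcal O_X=A\oplus A\xi$ with $Q|_A=d_A$ and $Q\xi=0$. Morphisms from $X\otimes\Omega_m$ over $c$ are then closed derivations of degree $r$. So the fibre of the Kan fibration in (b) over the zero derivation is the simplicial vector space of cycles $Z^rT_p(A\otimes\Omega_\bullet)$.

Its $m$-th homotopy group is $H^{r-m}T_p(A)$. Indeed, the $m$-cycles of its Moore complex are $Z^rT_p(A\otimes J)$, where $J$ consists of the forms vanishing on $\partial\Delta^m$. The forms on $\Delta^{m+1}$ vanishing on a horn form an acyclic complex that surjects onto $J$. Hence the Moore boundaries are exactly the degree-$r$ coboundaries of $T_p(A\otimes J)$.

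If all these fibres are contractible, it follows that $T_p(A)$ is acyclic. ∎

**Proposition 6.2.** *For $X,Y\in\mathsf F$ there is an equivalence $\operatorname{Map}_{\mathcal{LR}}(X,Y)\simeq H(X,Y)$, natural in $Y$. It identifies $H_c(X,Y)$ with the homotopy fibre over $c$ of the map induced by $\pi$.*

*Proof.* By Lemma 6.1(a) and the construction of pullbacks in Lemma 3.1, $H(X,-)$ is an exact functor to Kan complexes. By (F), it induces a functor $G$ from $L\mathsf F$ to spaces that preserves finite limits. Its ∞-category of elements therefore has finite limits. We show that $(X,\mathrm{id})$ is initial there.

By (F), a morphism to $(X,\mathrm{id})$ is represented by a standard fibration $p:Z\to X$ and a point in the homotopy fibre of $H(X,Z)\to H(X,X)$ over $\mathrm{id}$. This map is a Kan fibration. So the point is represented by an actual morphism $z:X\to Z$ with $pz=\mathrm{id}$.

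Then $z$ is a section of $(Z,z)\to(X,\mathrm{id})$ in the ordinary category $\mathsf F_{X/}$, and hence in the ∞-category of elements. By Lemma 2.2, $X$ corepresents $G$.

By Yoneda, $H(X,Y)\to h(B,A)$ agrees with the map induced by $\pi$, since both are natural in $Y$ and preserve the identity. It is a Kan fibration, by Lemma 6.1(a) applied to $Y\to(k,0)$. Its fibres are therefore homotopy fibres. ∎

## 7. Proof of Theorem B

An arrow $p:Z\to Y$ is *Cartesian* if, for every $X$ and every $c:\pi X\to\pi Z$, composition with $p$ identifies the space of maps $X\to Z$ over $c$ with the space of maps $X\to Y$ over $\pi(p)c$. It is *locally Cartesian* if this holds whenever $c$ is an equivalence.

For a standard fibration $p$ in $\mathsf F$ whose source has base $C$, Lemma 6.1(b) and Proposition 6.2 give:

**(i)** $p$ is locally Cartesian if and only if $T_p(C)$ is acyclic.

**(ii)** $p$ is Cartesian if and only if $T_p(A)$ is acyclic for every map $C\to A$ with $A$ semi-free.

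By Proposition 3.2, statement (i) holds for every morphism of $\mathsf F$.

### Locally Cartesian lifts exist

By Theorem A, we may assume that the target is a cellular dg LR pair $(B,N)$ with $B$ semi-free. We may represent the base map by $f:B\to C=B[x]$.

Then $\operatorname{Der}(C)\to\operatorname{Der}(B,C)$ is surjective, so the square defining $f^!N$ is homotopy Cartesian. Consequently the strict morphism
$$p:(C,\mathsf cf^!N)\to(B,N)$$
induces a quasi-isomorphism between the cones of $\mathsf cf^!N\to\operatorname{Der}(C)$ and $C\otimes_BN\to\operatorname{Der}(B,C)$. This says that $T_p(C)$ is acyclic. By (i), $p$ is locally Cartesian.

### The fibres

Fix a semi-free $A$. Since $\mathsf c$ is functorial, $\mathrm{LieAlgd}_A$ is also the localization of the cellular algebras over $A$. We obtain a functor
$$j:\mathrm{LieAlgd}_A\to\mathcal{LR}_A$$
to the fibre. We show that it is an equivalence, following the pattern of Cisinski's approximation theorem [Ci, §7.6].

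*The functor $j$ is essentially surjective.* An object of the fibre is represented by a cellular pair $(B,N)$, with $B$ semi-free, and a quasi-isomorphism $B\to A$. Factor the latter as
$$B\xrightarrow{f}C=B[x]\xrightarrow{q}A,$$
with $q$ a surjective quasi-isomorphism.

The map $\operatorname{Der}(C)\to\operatorname{Der}(B,C)$ is a surjective quasi-isomorphism. Hence $(C,\mathsf cf^!N)\to(B,N)$ is a weak equivalence. Replace $\mathsf cf^!N$ by a quasi-isomorphic cellular algebra $N'$ with surjective anchor.

Now $A\otimes_CN'\to\operatorname{Der}(C,A)$ is surjective, and $\operatorname{Der}(A)\to\operatorname{Der}(C,A)$ is a quasi-isomorphism. So $(A,\mathsf cq^!N')\to(C,N')$ is a weak equivalence, as required.

*The functor $j$ is conservative.* Every arrow of $\mathrm{LieAlgd}_A$ is equivalent to a strict map $p$ of cellular algebras. If $jp$ is an equivalence, then $T_p(A)$ is acyclic by (i). By (2), $p$ is a quasi-isomorphism.

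*The functor $j$ preserves finite limits.* The terminal object is $\mathsf c\operatorname{Der}(A)$. Its map to $(k,0)$ is locally Cartesian by (i), so it is terminal in the fibre.

A pullback square in $\mathrm{LieAlgd}_A$ is represented by a commutative square of cellular algebras that is homotopy Cartesian on modules. Write $M_1\to M_0\leftarrow M_2$ for its cospan and $M_3$ for its fourth vertex. Factor $M_1\to Z\to M_0$ by Proposition 3.2, with $C=A$. Then $M_3\to Z\times_{M_0}M_2$ is a weak equivalence. By (F), the square is a pullback in $\mathcal{LR}$. It lies over a constant square, so it is a pullback in the fibre.

*The functor $j$ is fully faithful.* Fix a cellular algebra $M$. The functor $G=\operatorname{Map}_{\mathcal{LR}_A}(jM,j-)$ preserves finite limits. By Lemma 2.2, it suffices to find a section of each morphism $a:(N,z)\to(M,\mathrm{id})$ in its ∞-category of elements.

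By Proposition 6.2, $z$ is represented by a general morphism $M\to N$ over $\mathrm{id}_A$. Factor it as $M\to Z\to N$ by Proposition 3.2, with $C=A$. The second map is strict, so by (R) it extends to a map of dg LR algebras $s:\mathsf rZ\to N$.

Thus $z=j(s)e$, where $e:jM\to j\mathsf rZ$ is an equivalence. So $s$ defines a morphism $(\mathsf rZ,e)\to(N,z)$. Since $j(as)e\simeq\mathrm{id}$ and $j$ is conservative, $as$ is an equivalence. Hence $a$ has a section. This proves (1).

### The criterion for Cartesian arrows

Represent a locally Cartesian arrow by a standard fibration $p:(C,U)\to(B,W)$ in $\mathsf F$. The cell module $\mathbb L=\Omega^1_{C/B}$ represents $\mathbb L_{C/B}$.

By (i) and (3), the map $K[-1]\to\mathbb L^\vee=\operatorname{Hom}_C(\mathbb L,C)$ is a quasi-isomorphism from a cell module. Therefore (3) identifies $T_p(E)$ with the cone of the canonical map
$$E\otimes^{\mathbf L}_C\mathbb L^\vee\longrightarrow\mathbf R\!\operatorname{Hom}_C(\mathbb L,E).\tag{4}$$
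If $\mathbb L$ is perfect, then (4) is an equivalence for every $E$. By (ii), $p$ is Cartesian.

Conversely, suppose $p$ is Cartesian. The trivial square-zero extension $C\oplus\mathbb L$ is a non-positively graded cdga. Choose a semi-free extension $A$ of $C$ with a quasi-isomorphism of $C$-algebras $A\to C\oplus\mathbb L$. By (ii),
$$T_p(A)\simeq T_p(C)\oplus T_p(\mathbb L)$$
is acyclic. So (4) is an equivalence for $E=\mathbb L$. This says that $\mathbb L$ is dualizable, that is, perfect. This proves (2).

### Limits

Finite limits exist by (F).

By (1) and (2), there is a Cartesian arrow $D\to(k,0)$ over $\mathbb A^1\to\operatorname{Spec}k$. Thus
$$\operatorname{Map}(X,D)\simeq\operatorname{Map}(\pi X,\mathbb A^1)\quad\text{for all }X.$$
Suppose the product $\Pi=\prod_{\mathbb N}D$ exists.

The functor $\operatorname{Spec}A\mapsto(A,0)$ is left adjoint to $\pi$. This holds before localization, and both functors preserve weak equivalences. Hence $\pi$ preserves products, and
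$$\pi\Pi\simeq\operatorname{Spec}k[x_1,x_2,\dots].$$
It follows that $\operatorname{Map}(X,\Pi)\to\operatorname{Map}(\pi X,\pi\Pi)$ is an equivalence for all $X$. So $\Pi\to(k,0)$ is Cartesian. But the cotangent complex of $k[x_1,x_2,\dots]$ is free of infinite rank, which contradicts (2). This proves (3). ∎
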